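# Two (2+1)-dimensional nonlocal nonlinear Schrödinger equations: Classification of rational solutions and nonsingular solutions of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Malomed and He obtained breathers, first-order rational solutions and some mixtures of these for a reverse-space and a reverse space-time nonlinear Schrödinger (NLS) equation in 2+1 dimensions. For both equations we determine every rational solution that tends to the unit background as $x\to\infty$ and also as $y\to\infty$ or $t\to\infty$. Each is a ratio of determinants labelled uniquely by two integers $m,n$ and by $m+n$ rational functions of one variable. Apart from solutions depending on $x$ alone, nonsingularity forces $m=n$, and an exact criterion is given for $m=n=1$. All rational rogue waves are then identified. The reverse space-time equation has none, and neither equation has one localized in all three variables. We also construct breather, semi-rational and rational solutions of every order from arbitrary meromorphic functions, and prove that they are real-analytic on $\mathbb R^3$ with a sharp amplitude bound.

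## 1. Introduction

Rogue waves (RWs) are usually modelled by rational solutions on a nonzero background, such as the Peregrine solution of the NLS equation [1] and its higher-order versions [2]. The parity-time-symmetric nonlocal NLS equation [3] has a larger supply of them. Yang and Yang found families governed by two independent orders and conjectured that their list is complete [4].

Motivated by Fokas's multidimensional nonlocal equations [5], Cao, Malomed and He [6] studied the reverse-space equation
$$iU_t+U_{xy}+UV=0,\qquad V_x=[U(x,y,t)U^*(-x,-y,t)]_y, \tag{1}$$
and the reverse space-time equation
$$iU_t+U_{xy}+UV=0,\qquad V_x=[U(x,y,t)U^*(-x,y,-t)]_y. \tag{2}$$
These differential systems are the ones solved in [6], and they are the subject of this paper. Both are reductions of
$$iU_t+U_{xy}+UV=0,\qquad -iW_t+W_{xy}+WV=0,\qquad V_x=(UW)_y. \tag{3}$$

The rational solutions in [6] are a first-order line RW of (1) and a first-order lump of (2). Other solitons, RWs and semi-rational solutions of equations of this type were derived by bilinear methods [7–9], and higher-order rational solutions by a Darboux transformation [10]. It is known that solutions of (3) may contain arbitrary functions, owing to its relation to the self-dual Yang–Mills equations [11,12]. For the related Ward model, Dai and Terng constructed all solitons from rational functions [13]. To our knowledge, no completeness theorem was available for (1), (2) or (3) on a nonzero background. We prove one, and use it to decide which RWs exist.

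A limit of a rational function in one variable is understood for generic values of the other variables. If a rational solution of (1) or (2) has $U\to1$ as $x\to\infty$, then $V\to0$. Integration in $x$ then gives $V=V^*(-x,-y,t)$ or $V=-V^*(-x,y,-t)$, respectively. Hence (3) holds with $W=U^*(-x,-y,t)$ or $W=U^*(-x,y,-t)$. A solution is *nonsingular* if it extends smoothly to $\mathbb R^3$. We write $\bar F(z)=F(z^*)^*$.

Section 2 treats eq. (1), with proofs carried out for system (3). Section 3 treats eq. (2), and Section 4 compares the two equations.

## 2. Solutions of the reverse-space equation (1)

System (3) is the compatibility condition of $\psi_x=A\psi$, $\mathcal D\psi=B\psi$, where
$$A=\frac1{\sqrt2}\begin{pmatrix}\lambda&U\\-W&-\lambda\end{pmatrix},\quad B=\frac i2\begin{pmatrix}V&\sqrt2U_y\\ \sqrt2W_y&-V\end{pmatrix},\quad \mathcal D=\partial_t-i\sqrt2\lambda\partial_y. \tag{4}$$
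Let $A_0$ be $A$ at $U=W=1$, and put
$$\lambda=\frac{p+p^{-1}}2,\quad \kappa=\frac{p-p^{-1}}{2\sqrt2},\quad v=\begin{pmatrix}p\\-1\end{pmatrix},\quad w=y+i\sqrt2\lambda t,\quad z=y+i\sqrt2t.$$
Then $A_0v=\kappa v$ and $\mathcal Dw=0$. The Pauli matrix $\sigma_1$ anticommutes with $A_0$. All our solutions come from the following form of Krichever's uniqueness argument [14].

**Lemma 1.** *Let $\mathcal S$ be a linear space of functions $Pe^{\kappa x}$, where $P$ is a Laurent polynomial in $p$ with coefficients depending on $(x,y,t)$. Suppose that $\mathcal S$ is closed under $\partial_x$, $\mathcal D$, and multiplication by $\lambda$ and by functions of $(x,y,t)$. Suppose that no nonzero element has all its exponents in $[1,M]$, and that $\mathcal S$ contains*
$$\psi_1=(p^{M+1}+c_1p^M+\dots+\varepsilon Up)e^{\kappa x},\qquad \psi_2=-(Wp^M+\dots+\varepsilon c_2p+\varepsilon)e^{\kappa x}, \tag{5}$$
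*where $\varepsilon=\pm1$. Then $\psi=(\psi_1,\psi_2)^T$ satisfies $\psi_x=A\psi$, and (3) holds with*
$$V=(c_2-c_1)_y/\sqrt2,\qquad UW=1+(c_2-c_1)_x/\sqrt2. \tag{6}$$

*Proof.* The elements $(\sqrt2\partial_x-\lambda)\psi_1-U\psi_2$ and $(\sqrt2\partial_x+\lambda)\psi_2+W\psi_1$ have exponents in $[1,M]$, so they vanish. Their coefficients of $p^M$ and $p$, respectively, give the formula for $UW$.

The components of $\mathcal D\psi$ have exponents in $[0,M+1]$. Thus $\mathcal D\psi=B'\psi$, where $B'$ is independent of $p$ and $B'_{jj}=-ic_{j,y}/\sqrt2$. The matrix $\mathcal DA-B'_x+[A,B']$ annihilates $\psi(p)$ and $\psi(1/p)$, which are independent for large $p$. It therefore vanishes. Its $\lambda$-term shows that $B'$ and $B$ have the same off-diagonal entries, and its constant term gives (3). ∎

### 2.1. Breather and semi-rational solutions

Let $\Delta=\prod_{j=1}^N(\lambda-\lambda_j)$, where $\operatorname{Re}\lambda_j>0$ and repetitions are allowed. Let $H(w,\lambda)$ be a polynomial in $\lambda$ whose coefficients are meromorphic functions of $w\in\mathbb C$. Put
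$$\phi=e^{xA_0}\begin{pmatrix}1+H\\1-H\end{pmatrix},\qquad \phi^\sharp(\lambda)=J\phi(-\lambda^*)^*,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We seek a matrix polynomial $T=\lambda^NI+T_1\lambda^{N-1}+\cdots$ such that
$$T\phi/\Delta\ \text{ is regular at each }\lambda_j,\qquad T(\phi/\Delta)^\sharp\ \text{ is regular at each }-\lambda_j^*. \tag{7}$$

**Theorem 1.** *The linear system (7) has a unique solution, and $U=(-1)^N(1-2(T_1)_{12})$, $W=U^*$ define a solution of (3). It is real-analytic on $\mathbb R^3$, even where $H$ has poles, and*
$$|U|\le1+2\sum_j\operatorname{Re}\lambda_j. \tag{8}$$
*Equality holds at the origin if $H(0,\lambda)\equiv0$. If $\Delta$ has real coefficients and $H(w,\lambda)^*=-H(-w^*,\lambda^*)$, then $U$ solves (1). In that case $U(x+i\delta,y,t)$ is also a bounded nonsingular solution of (1) for real $|\delta|<\delta_0$, where $\delta_0>0$ depends only on $\Delta$.*

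*Proof. Solvability.* Consider the $\sharp$-invariant $\mathbb C[\lambda]$-modules $\mathcal L\supset\mathbb C[\lambda]^2$ of rational vector functions such that multiplication by $\lambda$ on $\mathcal L/\mathbb C[\lambda]^2$ has exactly the $2N$ eigenvalues $\lambda_j,-\lambda_j^*$. They form a compact subset $\mathcal G$ of a finite-dimensional Grassmannian.

Away from the poles of $H$, the polynomials and the principal parts of $\phi/\Delta$ and $(\phi/\Delta)^\sharp$ generate a module $\mathcal L(x,y,t)\in\mathcal G$, because $\phi(\lambda_j)\ne0$. Condition (7) says that $T\mathcal L\subset\mathbb C[\lambda]^2$. For each row $r$ of $T$, this amounts to the $2N$ equations $\operatorname{Res}_\infty(rf)=0$ in $2N$ unknowns, where $f$ runs through a basis of the quotient.

Any $\mathcal L\in\mathcal G$ contains $e/(\lambda-\lambda_1)$ and $Je^*/(\lambda+\lambda_1^*)$ for some $e\ne0$. Let $\Pi_1$ be the orthogonal projector onto $e$. The standard dressing factor
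$$(\lambda-\lambda_1)\Pi_1+(\lambda+\lambda_1^*)(I-\Pi_1)$$
anticommutes with $\sharp$. It maps $\mathcal L$ to a module of the same kind with $\lambda_1,-\lambda_1^*$ removed. After $N$ steps we obtain $T$ with
$$T\mathcal L=\mathbb C[\lambda]^2,\qquad T_1=\sum_j(\lambda_j^*I-2\operatorname{Re}\lambda_j\,\Pi_j).$$
If a row $r$ of degree less than $N$ satisfies $r\mathcal L\subset\mathbb C[\lambda]$, then $rT^{-1}$ is a polynomial vanishing at infinity, so $r=0$. The linear system is therefore nondegenerate on all of $\mathcal G$.

Since $|(\Pi_j)_{12}|\le1/2$, we obtain (8). If $H(0,\lambda)\equiv0$, every $\Pi_j$ at the origin projects onto $(1,1)^T$, which gives equality.

*The equations.* Every Laurent polynomial is uniquely of the form $(2p)^Nr(\lambda)v$, with $r$ a polynomial row. Let $\mathcal S$ consist of the functions $(2p)^Nrv\,e^{\kappa x}$ with $r\mathcal L\subset\mathbb C[\lambda]$. Both $\phi$ and $\phi^\sharp$ solve the background Lax pair, so $\mathcal S$ has the closure properties of Lemma 1. Rows of degree less than $N$ correspond to exponents in $[1,2N]$. The lemma applies with $M=2N$ and $\varepsilon=(-1)^N$, using the first row of $T$ and $\varepsilon$ times the second. It gives the stated $U$, and $W=\varepsilon(1-2(T_1)_{21})=U^*$.

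*Poles of $H$.* Fix a zero $\lambda_j$ of multiplicity $k$, and put $\epsilon=\lambda-\lambda_j$ and $\zeta=y+i\sqrt2\lambda_jt$. Regard $h=(1+H,1-H)^T$ modulo $\epsilon^k$ as a function of independent variables $\zeta,t$ near an exceptional point $(\zeta_0,t_0)$. Then
$$h(\zeta,t)=\mathcal Th(\zeta,t_0),\qquad \mathcal T=\exp\big(i\sqrt2(t-t_0)\epsilon\partial_\zeta\big).$$
Take the span of $\epsilon^lh(\zeta,t_0)$, $0\le l<k$, over the meromorphic germs at $\zeta_0$. By the elementary divisor theorem, it has a holomorphic basis that is independent at $\zeta_0$. The images of this basis under $\mathcal T$ are analytic and independent near $(\zeta_0,t_0)$. Since $\mathcal T$ is multiplicative, they span the module generated by $h(\zeta,t)$ when $\zeta\ne\zeta_0$.

Thus $\mathcal L$ extends to a real-analytic map from $\mathbb R^3$ to the Grassmannian, with values in $\mathcal G$. Nondegeneracy makes $T$, $U$ and $V$ real-analytic.

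*Reduction and shift.* Under the stated symmetry, the map $f\mapsto\sigma_1f(\lambda^*)^*$ sends $\phi(-x,-y,t)$ to $\phi(x,y,t)$ and anticommutes with $\sharp$. Uniqueness gives $T_1=\sigma_1T_1^*(-x,-y,t)\sigma_1$, that is, $W=U^*(-x,-y,t)$. This identity survives the shift $x\to x+i\delta$. The shift acts on the principal parts in $\mathcal L$ by $e^{i\delta A_0}$. By compactness of $\mathcal G$, the linear system stays uniformly nondegenerate for small $\delta$. ∎

Zeros $\lambda_j\ne1$ produce the exponentials characteristic of breathers, while a zero at $1$ produces polynomials in $x$. Taking both gives semi-rational solutions. The bound (8) extends the known height $2N+1$ of the fundamental one-dimensional RW [15].

### 2.2. Rational solutions

Choose integers $m,n\ge0$ and rational functions $F_0,\dots,F_{m-1},G_0,\dots,G_{n-1}$ of one variable. We call these the *data*. With $\Lambda=\sqrt{1+2\kappa^2}$, define power series in $\kappa^2$ by
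$$a=\sum_{j<m}\kappa^{2j}F_j(y+i\sqrt2\Lambda t),\qquad b=\sum_{j<n}\kappa^{2j}G_j(y-i\sqrt2\Lambda t). \tag{9}$$
Define polynomials $f_i,g_i$ in $x$ by
$$\sinh\kappa(x+a)=\sum_{i\ge1}f_i\kappa^{2i-1},\qquad \sinh\kappa(x+b)=\sum_{i\ge1}g_i\kappa^{2i-1}.$$
The operator $L=\sqrt2\partial_x+(1+2\partial_x^2)^{1/2}$ and its real powers act on polynomials as terminating series. With $M=m+n$ and $\nu_j=\ell+j-(M+1)/2$, set
$$\tau_\ell=\det\begin{pmatrix}(L^{\nu_j}f_i)_{1\le i\le m,\ 1\le j\le M}\\ ((-1)^jL^{-\nu_j}g_i)_{1\le i\le n,\ 1\le j\le M}\end{pmatrix},\qquad U=\frac{\tau_1}{\tau_0},\quad W=\frac{\tau_{-1}}{\tau_0},\quad V=2(\ln\tau_0)_{xy}. \tag{10}$$
For $M=0$ we take $\tau_\ell=1$.

**Theorem 2.**

*(a) For all data, (10) is a rational solution of (3) with $U,W\to1$ as $x\to\infty$ and $UW=1+2(\ln\tau_0)_{xx}$.*

*(b) Suppose that a rational solution of (3) has $U,W\to1$ as $x\to\infty$, and that one of the following holds: $U,W\to1$ as $y\to\infty$; $U,W\to1$ as $t\to\infty$; or $U,W$ have no pole along a complex plane $x=\mathrm{const}$. Then it is given by (10).*

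*(c) Different data give different solutions. The reduction to (1) holds exactly when*
$$F_j(z)=-\bar F_j(-z),\qquad G_j(z)=-\bar G_j(-z)\qquad\text{for all }j. \tag{11}$$

Some second condition is needed in (b), since every pair $U(x),W(x)$ solves (3) with $V=0$.

Write $a=\sum a_j\kappa^{2j}$. The Wronskian $\Theta_m(x;a)=\operatorname{Wr}(f_1,\dots,f_m)$ is the Adler–Moser polynomial [16]. It has degree $m(m+1)/2$ and a constant leading coefficient.

**Lemma 2.** *The leading term of $\tau_\ell$ in $x$ is that of $\Theta_m(x;a)\Theta_n(x;b)$ times a nonzero constant depending only on $m,n$. The zeros of these two polynomials can be paired at distances bounded in terms of $m,n,\ell$ alone.*

*Proof.* We allow $f_i$ and $g_i$ to be bases of arbitrary subspaces $\mathcal P,\mathcal Q$ of the polynomials of degree less than $2m$ and $2n$, respectively. Identify column $j$ with $p^{j-1}$, so that $p$ acts as $L$ on the upper rows and as $-L^{-1}$ on the lower rows. Pass to the column basis
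$$(p-1)^k(p+1)^n\quad(0\le k<m),\qquad (p-1)^m(p+1)^k\quad(0\le k<n).$$
In the diagonal blocks, column $k$ then begins with a nonzero multiple of $\partial_x^k$. The upper and lower off-diagonal blocks begin with $\partial_x^m$ and $\partial_x^n$. Choose bases with distinct degrees and use the Laplace expansion. Only the product of the diagonal blocks reaches the top degree. This proves the first assertion with $\operatorname{Wr}\mathcal P\operatorname{Wr}\mathcal Q$ in place of $\Theta_m\Theta_n$. In particular, $\tau_\ell$ is never the zero polynomial.

Suppose that the pairing distance tends to infinity along a sequence. Pass to a subsequence on which the difference of any two zeros is bounded or tends to infinity. This divides the zeros of both polynomials into clusters. Translate $x$ to keep one cluster bounded, and pass to a limit of $\mathcal P,\mathcal Q$ in the Grassmannians. The two limiting polynomials are nonzero and have equal degrees. These degrees count the respective zeros in the cluster. Every cluster therefore admits a bounded pairing, a contradiction. ∎

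*Proof of Theorem 2(a).* At both $p=e^s$ and $p=-e^{-s}$ we have $\kappa=\sinh s/\sqrt2$, while $\lambda=\Lambda$ and $\lambda=-\Lambda$, respectively. Let $\mathcal S$ be defined by the conditions
$$\big[e^{-(M+1)s/2}P(e^s)e^{\kappa(x+a)}\big]_{\rm odd}=O(s^{2m+1}),\qquad \big[e^{(M+1)s/2}P(-e^{-s})e^{\kappa(x+b)}\big]_{\rm odd}=O(s^{2n+1}), \tag{12}$$
where the odd part is taken in $s$. Since $\lambda$ is even in $s$ and $\mathcal Da=\mathcal Db=0$ at the respective points, $\mathcal S$ has the closure properties of Lemma 1.

Let $C_j$, $j\in\mathbb Z$, be the column in (10) with $\ell=0$. Because $L^\nu e^{\kappa x}=e^{\nu s+\kappa x}$, conditions (12) for $P=\sum P_jp^j$ read $\sum P_jC_j=0$. As $\tau_0\not\equiv0$, Lemma 1 applies with $\varepsilon=(-1)^m$. Cramer's rule gives $U=\tau_1/\tau_0$ and $W=\tau_{-1}/\tau_0$.

Also $2\sqrt2\,\partial_xC_j=C_{j+1}-C_{j-1}$, so $c_2-c_1=2\sqrt2(\ln\tau_0)_x$. Now (6) and Lemma 2 give the remaining statements. ∎

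### 2.3. Completeness of the rational solutions

We use trivial monodromy, in the spirit of Duistermaat and Grünbaum [17] and of Gesztesy and Weikard [18]. The additional difficulty here is that the planes $x=\mathrm{const}$ are characteristic, so local analysis does not control poles along them.

We shall need the scalar form of $\psi_x=A\psi$:
$$\psi_{1,xx}-\frac{U_x}{U}\psi_{1,x}+\Big(\frac{\lambda U_x}{\sqrt2U}+\frac{UW-\lambda^2}2\Big)\psi_1=0. \tag{13}$$

**Lemma 3.** *Let $x=\xi(y,t)$ be a pole of $U$ or $W$ in a rational solution of (3) with $UW\not\equiv0$. Put $X=x-\xi$.*

*(i) If $\xi_y\not\equiv0$, then $UW=-2X^{-2}+O(1)$. For generic $(y,t)$ and all $\lambda$, every solution of $\psi_x=A\psi$ is meromorphic at $\xi$, with at most a simple pole.*

*(ii) If $\xi_y\equiv0$, then $\xi$ is constant, and the principal part of $UW$ at $\xi$ is independent of $y$.*

*Proof.* Write
$$U=\alpha X^{-\mu}(1+u_1X+u_2X^2+\cdots),\qquad W=\beta X^{-\nu}(1+w_1X+w_2X^2+\cdots),$$
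and let $\varrho$ be the residue of $V$. By the symmetry $(U,W,t)\to(W,U,-t)$, we may assume $\mu\ge1$.

(i) The first two equations of (3) give the coefficient of $X^{-2}$ in $V$ as $\mu(\mu+1)\xi_y=\nu(\nu+1)\xi_y$. The third forces $\mu+\nu=2$. Hence $\mu=\nu=1$ and $\alpha\beta=-2$. With $q=i\xi_t-\alpha_y/\alpha$, the first two equations become
$$V+i\frac{\alpha_t}\alpha=\xi_y\frac{U_{xx}}U+q\frac{U_x}U+O(X)=\xi_y\frac{W_{xx}}W-q\frac{W_x}W+O(X).$$
Averaging the residues gives $\varrho=-\xi_y(u_1+w_1)$, whereas $V_x=(UW)_y$ gives $\varrho=2\xi_y(u_1+w_1)$. Thus $w_1=-u_1$, and the constant terms then give $w_2=u_2$.

After an $x$-independent diagonal conjugation,
$$A=(X^{-1}+u_2X)\sigma_1+A'+O(X^2),\qquad A'\sigma_1=-\sigma_1A'.$$
The local exponents are $\pm1$. For a solution $X^{-1}\sum e_jX^j$ with $\sigma_1e_0=-e_0$, the recursion gives $\sigma_1e_1=e_1$. The only resonant equation is $(I-\sigma_1)e_2=A'e_1-u_2e_0$. Its right side lies in the $(-1)$-eigenspace of $\sigma_1$, so it is solvable and no logarithm occurs.

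(ii) Now $V$ has at most a simple pole, and
$$\varrho=\mu(\alpha_y/\alpha-i\xi_t)=\nu(\beta_y/\beta+i\xi_t).$$
We use $V_x=(UW)_y$ to show that $\varrho=0$.

- If $\mu+\nu<2$, this is immediate.
- If $\mu+\nu>2$, then $(\alpha\beta)_y=0$. The two brackets are opposite, so both vanish.
- If $\mu+\nu=2$ and $\varrho\ne0$, then $\nu\ne0$ and $-\varrho=(\alpha\beta)_y=2\varrho\alpha\beta/(\mu\nu)$. This makes $\alpha\beta$ constant, contradicting $\varrho\ne0$.

Hence $\alpha_y/\alpha=i\xi_t$. Since $\alpha$ is rational in $y$, letting $y\to\infty$ gives $\xi_t=0$. Finally, $(UW)_y=V_x$ is regular at $\xi$. ∎

**Lemma 4.** *Suppose that a rational solution has $U,W\to1$ as $x\to\infty$ and as $\eta\to\infty$, where $\eta$ is $y$ or $t$. Then $U$ and $W$ have no pole $x=\mathrm{const}$.*

*Proof.* By Lemma 3,
$$UW=1+2(\ln\tau)_{xx}+R(x,t), \tag{14}$$
where $\tau\in\mathbb C(y,t)[x]$ is monic with simple zeros at the nonconstant poles, and $R$ collects the principal parts at constant poles.

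If $U,W$ have orders $j,k$ along $t=t_0$, the first two equations give the residue of $V$ there as $-ij$ and $ik$. Thus $j+k=0$, and $UW$ has no pole along $t=t_0$. Neither has $(\ln\tau)_{xx}$, so $R$ is polynomial in $t$.

Let $\tau_\infty$ be the leading coefficient of $\tau$ as $\eta\to\infty$. The limit of (14) shows that $R$ is independent of $\eta$ and equals $-2(\ln\tau_\infty)_{xx}$. At any constant $x_0$ we therefore have
$$UW=2d\,(x-x_0)^{-2}+O(1),\qquad d\in\{0,1,2,\dots\}. \tag{15}$$

Next we use the Toda symmetry. With $\varphi=\ln U$ and $\rho=UW$, it is
$$(U,W,V)\mapsto\big(U(\rho+2\varphi_{xx}),\ 1/U,\ V+2\varphi_{xy}\big).$$
To verify it, write (3) as
$$i\varphi_t+\varphi_x\varphi_y+V=-\varphi_{xy},\qquad i\rho_t+(\rho\varphi_y)_x+(\rho\varphi_x)_y=\rho_{xy},\qquad V_x=\rho_y.$$
The new $\rho,V$ must satisfy the same relations with the signs of the first two right sides reversed. The first and third are immediate. The second follows by adding $2\partial_x^2$ of the first relation.

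The map is invertible and preserves the assumed limits. It generates rational solutions $(U_\ell,W_\ell)$, $\ell\in\mathbb Z$, each satisfying (15). Let $d_\ell$ be the integers in (15), and let $\mu_\ell,\nu_\ell$ be the pole orders of $U_\ell,W_\ell$ at $x_0$. Then
$$d_{\ell+1}=d_\ell+\mu_\ell,\qquad d_{\ell-1}=d_\ell+\nu_\ell.$$
Choose $\ell$ with $d_\ell$ minimal, so that $\mu_\ell,\nu_\ell\ge0$. If $d_\ell=0$, then $\mu_\ell+\nu_\ell\le0$, so both orders vanish and $d_{\ell\pm1}=0$. By induction no member of the chain has a pole at $x_0$.

Otherwise $d_\ell\ge1$ and $\mu_\ell+\nu_\ell=2$. For this member, (13) has a regular singularity at $x_0$ with indicial equation
$$\sigma^2+(\mu_\ell-1)\sigma+d_\ell=0.$$
Since $|\mu_\ell-1|\le1$, its roots are nonreal. The local monodromy thus has an eigenvalue of modulus different from $1$, independent of $y,t$.

By Lemma 3(i), the same is true of the monodromy around a fixed small circle centred at $x_0$, for generic $(y,t)$. But on a suitable such circle $A\to A_0$ uniformly as $\eta\to\infty$, so this monodromy tends to $I$. This is a contradiction. ∎

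*Proof of Theorem 2(b).* By Lemma 4 there are no constant poles, so $R=0$ in (14).

*A rational eigenfunction.* Since $UW=1+O(x^{-2})$, the $x^{-1}$ term of $A$ is a multiple of $\sigma_1$. It is off-diagonal in the eigenbasis $v(p),v(1/p)$ of $A_0$. The usual recursion therefore gives a unique formal solution $\chi e^{\kappa x}$ with $\chi=v+O(1/x)$. Its coefficients have entries in $\mathbb C(y,t)[p^{\pm1},(p^2-1)^{-1}]$. Any solution of the form $e^{\kappa x}$ times a Laurent series in $1/x$ is an $x$-independent multiple of it.

We use the following classical theorem [19, Ch. 7, §2]. Suppose that a second-order equation has coefficients holomorphic at infinity and distinct characteristic roots there. Then each of its two formal solutions is the asymptotic expansion of a true solution in the closed subsectors of a sector of angle $3\pi$.

Apply this to (13) for generic $(y,t)$ and $p\ne0,\pm1$. By Lemma 3 all solutions are single-valued. Hence the true solution times $e^{-\kappa x}$ is bounded near infinity, and $\chi$ converges there. Moreover, $\tau\chi$ is entire in $x$, so it equals the polynomial part of its expansion at infinity. Thus $\chi$ is rational in all variables, with poles in $p$ only at $0,\pm1,\infty$.

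The function $(\mathcal D\chi-B\chi)e^{\kappa x}$ solves the $x$-equation, and its prefactor is $O(1/x)$. Hence $\mathcal D\chi=B\chi$.

*Its dependence on $p$.* The components satisfy
$$\sqrt2\chi_{1,x}=p^{-1}\chi_1+U\chi_2,\qquad \sqrt2\chi_{2,x}=-W\chi_1-p\chi_2.$$
At $p=\infty$, the second equation gives $\chi_2/\chi_1=O(1/p)$. The first then shows that the leading coefficient of $\chi_1$ is independent of $x$. Every Laurent coefficient in $p$ of $\chi-v$ vanishes as $x\to\infty$, so $\chi_1=p+O(1)$ and $\chi_2=O(1)$. In the same way, $\chi_1=O(p)$ and $\chi_2=-1+O(p)$ at $p=0$.

Let $m,n\ge0$ be the pole orders of $\chi$ at $p=1,-1$. Then
$$\psi=(p-1)^m(p+1)^n\chi e^{\kappa x}$$
has the form (5) with $\varepsilon=(-1)^m$. If $M=0$, then $\chi=v$ and $U=W=1$.

*Recovery of the data.* Put $\Psi(s)=e^{-(M+1)s/2}\psi|_{p=e^s}$, so that $\Psi(0)\not\equiv0$. The vectors $\Psi(\pm s)$ solve the same Lax pair. Their determinant is independent of $x$, and its value at $x=\infty$ is $O(s^{2m+1})$. Choose a component with $\Psi_j(0)\not\equiv0$ and put $h=\Psi_j(-s)/\Psi_j(s)$. Modulo $s^{2m+1}$,
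$$\Psi(-s)\equiv h\Psi(s),\qquad\text{and hence}\qquad h_x\equiv\mathcal Dh\equiv0.$$
Since $h(0)=1$ and $h(s)h(-s)=1$, we can write $h\equiv e^{2\kappa a}$ with $a=\sum_{j<m}a_j\kappa^{2j}$ and $a_j\in\mathbb C(y,t)$. This is the first condition in (12).

Furthermore, $\mathcal Da\equiv0$ modulo $\kappa^{2m}$. The lowest term gives $a_0=F_0(z)$ with $F_0$ rational. Subtracting $F_0(w)$, dividing by $\kappa^2$ and repeating gives (9). The point $p=-1$ gives $b$ in the same way. Thus $\psi_1,\psi_2$ are the elements (5) of the space (12), and the solution is (10). ∎

*Proof of Theorem 2(c).* Start from arbitrary data. The vector (5) equals $Q(p)\chi e^{\kappa x}$, where $Q$ is monic of degree $M$ and independent of $x$. In particular $\chi$ is rational, and the recovery just described applies.

By (12), the determinant $Q(p)Q(1/p)(p^{-1}-p)$ of $\psi(p),\psi(1/p)$ vanishes to orders at least $2m+1$ at $1$ and $2n+1$ at $-1$. Hence $Q=(p-1)^m(p+1)^n$, and the recovered orders are at most $m,n$. They equal $m,n$ because the coefficient of $x^{-2}$ in $UW$ is $-m(m+1)-n(n+1)$. The ratio $h$ and its counterpart at $p=-1$ then determine all $F_j,G_j$.

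Finally, $\tau_\ell^*(-x,-y,t)$ equals $(-1)^M\tau_{-\ell}$ formed with the data $-\bar F_j(-z),-\bar G_j(-z)$. Uniqueness of the data gives (11). ∎

### 2.4. Nonsingular rational solutions

**Theorem 3.** *Consider the solution (10).*

*(a) If $m=n=N$ and $G_j=\bar F_j$ for all $j$, it is nonsingular and $|U|\le2N+1$. Equality holds at the origin if all $F_j(0)=0$.*

*(b) If it is nonsingular and the data are not all constant, then $m=n$.*

*(c) If $m=n=1$ and the data are not both constant, it is nonsingular exactly when $F_0-\bar G_0$ is a constant of modulus less than $\sqrt2$.*

We use three known properties of $\Theta_m$ [16,17].

- **(A1)** It is weighted homogeneous when $x$ has weight $1$ and $a_j$ has weight $2j+1$. It depends on $x,a_0$ only through $x+a_0$.
- **(A2)** It determines $a_0,\dots,a_{m-1}$. Indeed, $\Theta_{m-1}/\Theta_m$ is the decaying solution of $f''+2(\ln\Theta_m)''f=0$, and $\partial\Theta_m/\partial a_{m-1}=\pm\Theta_{m-2}$, where $\Theta_0=\Theta_{-1}=1$.
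- **(A3)** Each zero $\xi$ satisfies $\sum_{\xi'\ne\xi}(\xi-\xi')^{-3}=0$, where the other zeros are counted with multiplicity.

If all zeros are real, (A3) at the largest one shows that they coincide. Then $a_1=\dots=a_{m-1}=0$ by (A2).

*Proof of Theorem 3.* (a) In Theorem 1 take $\Delta=(\lambda-1)^N$ and $H\equiv\tanh(\kappa a)\coth(s/2)$ modulo $\Delta$, where $\lambda=\cosh s$. For $P=(2p)^Nrv$, the first odd part in (12) is
$$2^N\sinh(s/2)\cosh(\kappa a)\,r\phi+O(s^{2N+1}).$$
The second is the analogous expression with $\phi^\sharp$, up to sign. Thus (12) is (7), and Theorem 1 applies.

(b) Some $F_j$ or $\bar G_j$ has a pole $z_0$ on the Riemann sphere. Real translations of $y,t$ preserve (3), and they act on the data by a shift of argument and a triangular change. We may therefore assume $z_0=\infty$ or $z_0=0$. Put $u=z$ or $u=1/z$, respectively, and write $u=re^{i\theta}$.

Let $\gamma>0$ be the maximum, over all $F_j$ and $\bar G_j$, of the pole order at $z_0$ divided by $2j+1$. Let $\alpha_j,\beta_j$ be the coefficients of $u^{\gamma(2j+1)}$ in $F_j,\bar G_j$. They do not all vanish. By (9),
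$$a_j=F_j(z)+\sum_{i<j}\ \sum_{1\le k\le j-i}c_{ijk}\,t^kF_i^{(k)}(z) \tag{16}$$
with constants $c_{ijk}$. Since $|t|\le|z|$, the sum is $O(r^{\gamma(2j-1)})$. The same holds for $b_j^*$ with $\bar G$ in place of $F$.

By (A1) and Lemma 2, the zeros of $\tau_0$ divided by $r^\gamma$ tend, locally uniformly in $\theta$, to
$$e^{i\gamma\theta}\xi\qquad\text{and}\qquad(e^{i\gamma\theta}\xi')^*. \tag{17}$$
Here $\xi$ runs over the zeros of $\Theta_m(\cdot;\alpha)$ and $\xi'$ over those of $\Theta_n(\cdot;\beta)$.

Nonsingularity and $UW=1+2(\ln\tau_0)_{xx}$ exclude real zeros of $\tau_0$. Fix $\xi_0\ne0$ and choose $\theta_0$ with $e^{i\gamma\theta_0}\xi_0=|\xi_0|$. For large $r$, the number of rescaled zeros in the upper half of a small disc about $|\xi_0|$ is constant for $\theta$ near $\theta_0$. By (17), just after $\theta_0$ this number is the multiplicity of $\xi_0$ in $\Theta_m(\cdot;\alpha)$. Just before $\theta_0$ it is the multiplicity in $\Theta_n(\cdot;\beta)$.

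The two polynomials therefore have the same nonzero zeros, with multiplicities. There is at least one such zero by (A2). Applying (A3) there shows that the multiplicities of $0$ also agree. The degrees are equal, so $m=n$.

(c) Write $F_0=\Phi+\omega$, $\bar G_0=\Phi-\omega$ and $\zeta=x+\Phi(z)$. Then
$$\tau_\ell=2(\zeta+\omega+\sqrt2\ell)(\zeta^*-\omega^*-\sqrt2\ell)+1.$$
Thus $\tau_0=0$ exactly when $2|\omega|^2\ge1$ and
$$x=-\Phi\pm\omega\sqrt{1-1/(2|\omega|^2)}.$$
If $\omega$ is nonconstant, it has a pole on the sphere. Near that pole the two expressions are $-\bar G_0+o(1)$ and $-F_0+o(1)$. The imaginary part of at least one changes sign on small circles, which produces a real singularity.

If $\omega$ is constant, then $\Phi$ is nonconstant and $\zeta$ takes every complex value. A real zero exists precisely when $2|\omega|^2\ge1$. At a pole of $\Phi$, multiply every $\tau_\ell$ by the squared modulus of the reduced denominator of $\Phi$. This leaves $U,W,V$ unchanged, makes all $\tau_\ell$ smooth, and makes $\tau_0$ nonzero there. ∎

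Under (11), the constant $\omega$ is imaginary. The nonsingular solutions of (1) with $m=n=1$ and nonconstant data are therefore exactly
$$U=1-\frac{4\,(1+i\sqrt2\operatorname{Im}\Phi(z))}{1+2(x+i\delta+\operatorname{Re}\Phi(z))^2+2(\operatorname{Im}\Phi(z))^2},\qquad -\frac1{\sqrt2}<\delta<\frac1{\sqrt2}, \tag{18}$$
where $\Phi$ is a nonconstant rational function with $\Phi(z)=-\bar\Phi(-z)$. The value $1-4/(1-2\delta^2)$ is attained, so the amplitudes in this family are arbitrarily large.

### 2.5. Rogue waves

By a *rational RW* we mean a rational solution $U\not\equiv1$ such that $U\to1$ as $x\to\infty$ and $\sup_{x,y}|U-1|\to0$ as $t\to\pm\infty$. Singularities at intermediate times are allowed. For system (3) we require the same limits of $W$.

**Theorem 4.** *The rational RWs of (3) are exactly the solutions (10) with $M\ge1$ whose data satisfy, as $z\to\infty$,*
$$F_0=cz+O(1),\qquad G_0=c'z+O(1),\qquad F_j,G_j=O(1)\quad(j\ge1), \tag{19}$$
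*with real nonzero $c,c'$. Conditions on absent functions are omitted. Those of (1) are selected by (11). Every rational RW satisfies $\sup_{x,y}|U-1|=O(1/|t|)$. No rational solution of (1) other than $U\equiv1$ tends to $1$ as $x^2+y^2+t^2\to\infty$.*

*Proof.* Assume (19). For large $|t|$, (16) gives $a_0=cz+O(1)$ and $a_j=O(|t|)$ for $j\ge1$, uniformly in $y$. By (A1), the zeros of $\Theta_m$ are $-cz+O(|t|^{1/3})$, and similarly for $\Theta_n$. By Lemma 2, the zeros of $\tau_0,\tau_{\pm1}$ are paired at bounded distances and lie at distance of order $|t|$ from the real axis. Hence $U,W=1+O(1/|t|)$ uniformly.

Conversely, a rational RW is given by (10), by Theorem 2(b). We first note the following fact.

(∗) If $\sup_x|UW-1|\to0$ along a sequence of real points $(y,t)$ where the data are finite, then the distance of the zeros of $\Theta_m\Theta_n$ from the real axis tends to infinity.

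Otherwise, by Lemma 2, real translates of suitable multiples of $\tau_0$ would converge along a subsequence to a nonzero polynomial $\tau$ that has a zero and satisfies $(\ln\tau)_{xx}=0$. This is impossible.

Suppose $m\ge1$. By (∗), there is $t_1$ such that for $|t|\ge t_1$ the data are finite and all zeros of $\Theta_m$ have $|\operatorname{Im}x|\ge1$. Also some $F_j$ has a pole at infinity, since otherwise (16) would keep the zeros bounded. Define $\gamma$ and $\alpha_j$ as above, with $u=z$ and using only the $F_j$.

Let $\xi\ne0$ be any zero of $\Theta_m(\cdot;\alpha)$. The cluster of zeros near $r^\gamma e^{i\gamma\theta}\xi$ changes half-plane near every $\theta_0$ for which $e^{i\gamma\theta_0}\xi$ is real. It can do so only in the strip $|t|<t_1$, so all such $\theta_0$ lie in $\pi\mathbb Z$. Their spacing is $\pi/\gamma$, whence $\gamma\le1$.

Consider the two points of $|z|=r$ near such an angle that have $t=\pm t_1$. The sums of the zeros in the cluster at these points differ by at least $2$. On the other hand, by (16) the rescaled parameters $r^{-\gamma(2j+1)}a_j$ differ by $O(1/r)$. The sum of a separated cluster of zeros is a holomorphic function of these parameters. The unscaled sums therefore differ by $O(r^{\gamma-1})$.

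It follows that $\gamma=1$, and then that every $\xi$ is real. By the observation after (A3), $\alpha_j=0$ for $j\ge1$, and $F_0=cz+O(1)$ with $c$ real and nonzero.

For $y=0$ and large positive $t$, all zeros now lie in one half-plane. By connectedness this holds throughout $t\ge t_1$. Suppose that some $F_j$ with $j\ge1$ is unbounded at infinity, and define $\gamma'>0$ and $\alpha_j'$ using only these functions. At $t=t_1$, as $y\to+\infty$, the zeros are
$$-a_0+y^{\gamma'}(\xi'+o(1)),\qquad \Theta_m(\xi';0,\alpha_1',\dots,\alpha_{m-1}')=0.$$
The numbers $\xi'$ have sum zero by (A1), and they are not all real. They therefore occupy both half-planes. Since $\operatorname{Im}a_0$ is bounded, this is a contradiction. The same argument applies to the $\bar G_j$, which proves (19).

Finally, a solution of (1) localized in all three variables would be a rational RW. By (19), at $t=0$ the zeros of $\Theta_m\Theta_n$ stay within a bounded distance of the real axis as $y\to\infty$. This contradicts (∗). ∎

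Three choices in (18), with $\delta=0$, illustrate these results.

- The choice $\Phi=cz$ is the line RW of [6].
- The choice $\Phi=z+1/z$ is also a nonsingular RW. Besides a crest at $t=0$, it has peaks of height $3$ on the closed curve $y^2+2t^2=1$, $x=-2y$. Two peaks are born together at $t=-1/\sqrt2$ and merge at $t=1/\sqrt2$.
- The choice $\Phi=iz^2$ gives two accelerating lumps, with peaks at $(x,y)=\pm(4t^2,\sqrt2t)$.

## 3. Solutions of the reverse space-time equation (2)

Only the reduction conditions change for eq. (2).

### 3.1. Breather and semi-rational solutions

**Theorem 5.** *Theorem 1 holds for (2) if the symmetry condition is replaced by $H(w,\lambda)^*=-H(w^*,\lambda^*)$.*

*Proof.* The substitution $(y,t,\lambda)\to(y,-t,\lambda^*)$ sends $w$ to $w^*$. Hence $f\mapsto\sigma_1f(\lambda^*)^*$ sends $\phi(-x,y,-t)$ to $\phi(x,y,t)$. Uniqueness in (7) gives $W=U^*(-x,y,-t)$, and the rest of the proof is unchanged. ∎

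### 3.2. Rational solutions

**Theorem 6.** *Formula (10) satisfies the reduction to (2) exactly when all $iF_j$ and $iG_j$ are real rational functions. These solutions include every rational solution of (2) that tends to $1$ as $x\to\infty$ and also as $y\to\infty$ or $t\to\infty$. Equation (2) has no rational RW, singular or nonsingular.*

*Proof.* The function $\tau_\ell^*(-x,y,-t)$ equals $(-1)^M\tau_{-\ell}$ formed with the data $-\bar F_j,-\bar G_j$. The first two assertions follow from Theorem 2. The slopes $c,c'$ in (19) would then be imaginary, whereas Theorem 4 requires them to be real and nonzero. ∎

Theorem 3 applies to these solutions as it stands. In particular, the nonsingular solutions of (2) with $m=n=1$ and nonconstant data are exactly (18) with $\Phi=iR$, where $R$ is a nonconstant real rational function. The lump of [6] is the case $R=cz$, $\delta=0$. If $\delta=0$ and $R$ is a polynomial with $K$ distinct real zeros, then $U-1$ is localized in the plane at every time, and $|U|$ has $K$ peaks of height $3$ at $t=0$.

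## 4. Summary

We have classified the rational solutions of (1) and (2) that approach the unit background in the $x$-direction and in the $y$- or $t$-direction. The two equations compare as follows.

- **Rational solutions.** Both are described by (10). For (1) each datum is $i$ times a real rational function of $iz$. For (2) it is $i$ times a real rational function of $z$. The rational solutions of [6] have $m=n=1$ and linear data.
- **Rogue waves and lumps.** The rational RWs of (1) are given by (11) and (19), and (2) has none. Lumps occur for both equations. Neither has a nontrivial rational solution localized in $x,y,t$ together.
- **Nonsingularity.** For both equations, nonsingular solutions with nonconstant data have $m=n$, and every such order occurs. At order one they are exactly (18).
- **Breathers and semi-rational solutions.** Both equations have globally analytic families of every order that contain arbitrary meromorphic functions, subject only to a reflection symmetry.

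Two questions remain open. For $m=n\ge2$ we have a necessary condition and sufficient conditions for nonsingularity, but no exact criterion. We also do not claim that the breather and semi-rational families are complete.

## References

1. D. H. Peregrine, J. Austral. Math. Soc. B 25 (1983) 16.
2. Y. Ohta, J. Yang, Proc. R. Soc. A 468 (2012) 1716.
3. M. J. Ablowitz, Z. H. Musslimani, Phys. Rev. Lett. 110 (2013) 064105.
4. B. Yang, J. Yang, On general rogue waves in the parity-time-symmetric nonlinear Schrödinger equation, arXiv:1903.06203.
5. A. S. Fokas, Nonlinearity 29 (2016) 319.
6. Y. Cao, B. A. Malomed, J. He, Two (2+1)-dimensional integrable nonlocal nonlinear Schrödinger equations: Breather, rational and semi-rational solutions, arXiv:1806.11107.
7. Y.-K. Liu, B. Li, Chin. Phys. Lett. 34 (2017) 010202.
8. W. Liu, X. Li, Nonlinear Dyn. 93 (2018) 721.
9. W.-Q. Peng, S.-F. Tian, T.-T. Zhang, Y. Fang, Math. Methods Appl. Sci. 42 (2019) 6865.
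10. M. Chen, Z. Wang, Chin. Phys. B 29 (2020) 120201.
11. I. A. B. Strachan, J. Math. Phys. 34 (1993) 243.
12. S. Kakei, T. Ikeda, K. Takasaki, Hierarchy of (2+1)-dimensional nonlinear Schrödinger equation, self-dual Yang–Mills equation, and toroidal Lie algebras, arXiv:nlin/0107065.
13. B. Dai, C.-L. Terng, Bäcklund transformations, Ward solitons, and unitons, arXiv:math/0405363.
14. I. M. Krichever, Russian Math. Surveys 32:6 (1977) 185.
15. L. Wang, C. Yang, J. Wang, J. He, Phys. Lett. A 381 (2017) 1714.
16. M. Adler, J. Moser, Commun. Math. Phys. 61 (1978) 1.
17. J. J. Duistermaat, F. A. Grünbaum, Commun. Math. Phys. 103 (1986) 177.
18. F. Gesztesy, R. Weikard, Acta Math. 181 (1998) 63.
19. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
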